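# Stable Reconstruction of Einstein-Aether Gravity from Arbitrary Modified Gravity Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which flat FRW expansion histories can be reproduced by Einstein-Aether gravity, with its free function $F(K)$, without ghost or gradient instabilities. No form is assumed for the scale factor or for the parent theory, so $f(T)$, $f(R)$, $f(G)$, $f(R,T)$ and $f(R,G)$ gravities are all covered. On a compact time interval, a stable reconstruction with luminal gravitational waves exists if and only if $\dot H\neq0$ and the dark energy is phantom throughout. For non-phantom histories we give an exact existence criterion and the optimal bound on the gravitational wave speed. If the bare gravitational constant is left free, a non-phantom phase at one epoch forces stronger gravity at every epoch, by an amount that we find exactly. We also bound the linear perturbations uniformly in wavenumber. The earlier power-law reconstructions from $f(T)$, $f(R)$ and $f(G)$, which were reported to be stable, are shown to be unstable.

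## I. Introduction

Type Ia supernovae show that the cosmic expansion is accelerating [1]. The dark energy held responsible is called phantom if its equation of state has $w<-1$, and the DESI data favour a transition from $w<-1$ to $w>-1$ at low redshift [2]. Modified gravity can produce such histories without an exotic fluid. One example is Einstein-Aether gravity [3] in the generalized form of Zlosnik, Ferreira and Starkman [4], where a unit timelike vector field enters through a free function $F(K)$. Any such model must keep the present speed $c_T$ of gravitational waves within a few parts in $10^{15}$ of that of light [5].

Several authors have reconstructed $F(K)$ from a prescribed background. Debnath [6] used holographic and agegraphic dark energy. Ranjit and Debnath [7] used five modified gravities, with power-law Lagrangians and a power-law scale factor. These papers and their successors [8] judge stability by the sign of $v_s^2=\dot p_{EA}/\dot\rho_{EA}$.

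The actual perturbations were studied by Zlosnik et al. [9] and Zuntz et al. [10]. The latter obtained inequalities on $F$ from the positivity of squared speeds and effective couplings. Those inequalities do not fix the sign of the aether's kinetic energy. Lagos et al. [11] gave ghost and gradient conditions for a parametrized aether action. Closest to our problem, Battye et al. [12, 13] constructed $F(K)$ for constant $w$, derived the perturbation equations, and fitted models with $c_T=1$ to data on both sides of $w=-1$. To our knowledge, it has remained open which histories admit a stable $F(K)$.

Starting from the programme of Ref. [7], we answer this question with necessary and sufficient conditions. Section II recalls the Friedmann equations. Sections III and IV extend the reconstruction of Refs. [7, 12] to arbitrary histories, which is an elementary step. Section V derives the stability conditions and proves that they control the evolution. Section VI contains the main results, Theorems 3–5. Section VII applies them to power-law models, and Section VIII concludes.

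## II. Modified Friedmann Equations in Einstein-Aether Gravity Theory

With signature $(-+++)$ and $8\pi G=1$, the action is [4, 12]

$$S=\frac12\int d^4x\sqrt{-g}\,\big[R+M^2F(K)+\lambda(A^aA_a+1)\big]+S_m, \tag{1}$$

$$M^2K=c_1\nabla_aA_b\nabla^aA^b+c_2\theta^2+c_3\nabla_aA_b\nabla^bA^a+c_4\mathsf a^2 ,$$

where $\theta=\nabla_aA^a$ and $\mathsf a_b=A^a\nabla_aA_b$. Reference [7] has $c_4=0$. Our necessary conditions hold for every $c_4$, and our constructions use $c_4=0$. In terms of the shear $\sigma_{ab}$ and twist $\omega_{ab}$ of the aether [14],

$$M^2K=\tfrac13\beta\theta^2+c_{13}\sigma^2+(c_1-c_3)\omega^2-c_{14}\mathsf a^2, \tag{2}$$

with $\beta=c_1+3c_2+c_3$, $c_{13}=c_1+c_3$ and $c_{14}=c_1-c_4$.

In a flat FRW universe $K=3\beta H^2/M^2$. We take $\beta\ne0$, since $\beta=0$ gives only a cosmological constant. Matter consists of separately conserved barotropic fluids, labelled by $I$. We write

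$$h_I=\rho_I+p_I>0,\qquad \nu_I^2=dp_I/d\rho_I,\qquad \rho=\sum\rho_I,\qquad h=\sum h_I .$$

With $F_K=dF/dK$, the Friedmann equations are [4, 7]

$$3H^2=\rho+\rho_{EA},\qquad -2\dot H=h+\rho_{EA}+p_{EA}, \tag{3}$$

$$\rho_{EA}=3\beta H^2F_K-\tfrac12M^2F,\qquad \rho_{EA}+p_{EA}=-\beta\frac{d}{dt}(HF_K). \tag{4}$$

## III. Correspondence between Einstein-Aether and an Arbitrary Modified Gravity

A *history* is a smooth scale factor with $H>0$ on a time interval $\Delta$, together with such fluids. It may come from any theory. Its effective dark energy is defined by $\rho_D=3H^2-\rho$ and $\rho_D+p_D=-2\dot H-h$, so that $\dot\rho_D=-3H(\rho_D+p_D)$. Two functions of the history will be central:

$$s=-\frac{2\dot H}{h}=1+\frac{\rho_D+p_D}{h},\qquad Y(t)=-\int_{t_0}^t(\rho_D+p_D)\,dt . \tag{5}$$

We call the history *phantom* where $\rho_D+p_D<0$, that is, where $s<1$. A *reconstruction* is a choice of the $c_i$ and of a smooth $F$ for which $\rho_{EA}=\rho_D$ on $\Delta$.

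**Theorem 1.** *A reconstruction exists if and only if $\dot H$ has no zero on $\Delta$. For given $c_i$, all reconstructions are*

$$M^2F=6H(B+Y)-2\rho_D,\qquad F_K=\frac{B+Y}{\beta H}, \tag{6}$$

*where $B$ is a constant.*

*Proof.* By (3) and (4), $\rho$ must be a smooth function of $H$. Since $\dot\rho=-3Hh\ne0$, we need $\dot H\neq0$. Integrating the second equation in (4) and substituting in the first gives (6).

Conversely, if $\dot H\ne0$, then $t$ is a smooth function of $K$, and the first formula in (6) defines $F$. Its time derivative is $M^2\dot F=6\dot H(B+Y)$. Dividing by $M^2\dot K=6\beta H\dot H$ gives the second formula, and (4) then gives $\rho_{EA}=\rho_D$. ∎

The constant $B$ multiplies $\sqrt{|K|}$. Neither $B$ nor the $c_i$ affect the background, so $v_s^2$ is independent of them.

## IV. Correspondence between Einstein-Aether and $f(T)$, $f(R)$, $f(G)$, $f(R,T)$, $f(R,G)$ Gravities

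For the torsion Lagrangian $f(T)/2$, with $T=-6H^2$, one has $\rho_D=Tf_T-\frac12(f+T)$. For every $f$, Eq. (4) is solved by

$$M^2F=f(T)-T+\text{const}\cdot\sqrt{-T},\qquad T=-\frac{2M^2K}{\beta}.$$

Since $1/s=d\rho/d(3H^2)$,

$$1/s=f_T+2Tf_{TT}. \tag{7}$$

The Lagrangian $f(R,\mathcal G)/2$, where $\mathcal G$ is the Gauss-Bonnet invariant, includes $f(R)$ and $f(G)$ gravity. With $D=\dot f_R+4H^2\dot f_{\mathcal G}$, its effective density [7] is

$$\rho_D=3H^2(1-f_R)+\tfrac12(Rf_R+\mathcal Gf_{\mathcal G}-f)-3HD .$$

Differentiating, with $R=6\dot H+12H^2$ and $\mathcal G=24H^2(\dot H+H^2)$, gives

$$\rho_D+p_D=2\dot H(f_R-1)+\dot D-HD. \tag{8}$$

Equation (6) then yields $F$ along any solution with $\dot H\ne0$.

In $f(R,T)$ gravity matter need not be conserved. As in Ref. [7], we identify $\rho_D$ with the effective density $\rho_{RT}$ of that theory. The conserved fluid then has $\rho=3H^2-\rho_{RT}$, which defines a history when $\dot\rho<0$, and

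$$\rho_D+p_D=-\dot\rho_{RT}/3H. \tag{9}$$

## V. Stability Analysis of Reconstructed Einstein-Aether Gravity Models

The shear, twist and acceleration vanish on the background. To second order in perturbations, (2) therefore gives

$$M^2F=\ell(\theta)-c_\sigma\sigma^2-c_\omega\omega^2+c_a\mathsf a^2 . \tag{10}$$

Here $\ell(\theta)=M^2F(\beta\theta^2/3M^2)$, and the coefficients are the background functions

$$c_\sigma=-c_{13}F_K,\qquad c_\omega=-(c_1-c_3)F_K,\qquad c_a=-c_{14}F_K . \tag{11}$$

On the background $\ell_\theta=2\beta HF_K$, so (4) gives $d\ell_\theta/dt=2(1-s)h$.

We use ADM variables $N,N^i,\gamma_{ij}$, comoving wavenumber $k>0$, and $q=k/a$. The fluids are taken to be irrotational, a property preserved by the evolution.

### A. Tensor and vector modes

For $\gamma_{ij}=a^2(e^\chi)_{ij}$ with $\chi_{ij}$ transverse and traceless, $\theta$ and $\sqrt\gamma$ are unperturbed. Hence

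$$L_T=\frac{a^3}{8}\left(\frac{\dot\chi_{ij}^2}{c_T^2}-q^2\chi_{ij}^2\right),\qquad c_T^2=\frac1{1-c_\sigma}. \tag{12}$$

For vector modes take $N=1$, $\gamma_{ij}=a^2\delta_{ij}$, and transverse $N_i$ and $A_i$. At first order,

$$\delta\theta=0,\qquad \mathsf a_i=\dot A_i,\qquad \omega_{ij}=\partial_{[i}A_{j]},\qquad \sigma_{ij}=\partial_{(i}A_{j)}-\partial_{(i}N_{j)} .$$

After an integration by parts, $\ell(\theta)$ contributes $-\frac12a^3A^0\,d\ell_\theta/dt$, where $A^0=(1+A_i^2/a^2)^{1/2}$. Thus

$$L_V=\frac a2\left[c_a\dot A_i^2-(1-s)hA_i^2\right]+\frac{k^2}{4a}\left[N_i^2-c_\sigma(A_i-N_i)^2-c_\omega A_i^2\right].$$

Eliminating $N_i$ gives

$$L_V=\frac a2\left[c_a\big(\dot A_i^2-c_V^2q^2A_i^2\big)-(1-s)hA_i^2\right],\qquad c_V^2=\frac{c_\omega+c_T^2-1}{2c_a}. \tag{13}$$

### B. Scalar modes

A scalar perturbation of $A_i$ is a gradient, so we can choose time slices orthogonal to the aether. The gauge is fixed completely by also setting $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$. Write $N=1+\alpha$ and $b=\partial_iN^i$. The gravitational Lagrangian is

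$$\tfrac12N\sqrt\gamma\,\big[{}^{(3)}R+\sigma^2/c_T^2+c_a\mathsf a^2+P(\theta)\big],\qquad P=\ell-\tfrac23\theta^2 .$$

To the order needed, $\sigma^2=\frac23b^2$ and $\mathsf a^2=q^2\alpha^2$, and the curvature term contributes $a^3q^2(\zeta^2+2\alpha\zeta)$.

The background equations say that

$$P-\theta P_\theta=2\rho,\qquad dP_\theta/dt=2h,\qquad P_{\theta\theta}=-4/(3s).$$

Expand $P$ about $\theta=3H$ and integrate the term linear in $\theta=\nabla_aA^a$ by parts. This gives

$$\tfrac12N\sqrt\gamma\,P\;\to\;\sqrt\gamma\,(N\rho-h)-\frac{a^3}{3s}\,\delta\theta^2,\qquad \delta\theta=3\dot\zeta-3H\alpha-b, \tag{14}$$

where $\rho$ and $h$ are background values.

Each fluid has the Schutz-Sorkin Lagrangian $J^a\partial_a\varphi-\sqrt{-g}\,\rho_I(|J|/\sqrt{-g})$ [15]. Let $n_I$ be its background number density and $\mu_I=h_I/n_I$. Eliminating $J^i$ gives, to second order,

$$J^0(\dot\varphi-N^i\partial_i\varphi)-N\sqrt\gamma\,\rho_I(J^0/\sqrt\gamma)-\frac{an_I}{2\mu_I}(\partial_i\varphi)^2 .$$

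Put $J^0=\sqrt\gamma\,n_I(1+\delta_I)$ and $\varphi=\int\mu_I\,dt+\mu_Iv_I$. The terms independent of $\delta_I$ and $v_I$ cancel the first term on the right of (14). Integrating by parts, with $a^3n_I$ constant, we obtain the quadratic Lagrangian at all wavelengths:

$$\frac{L_S}{a^3}=\frac{b^2}{3c_T^2}-\frac{\delta\theta^2}{3s}+q^2\Big(\zeta^2+2\alpha\zeta+\frac{c_a}2\alpha^2\Big)-\sum h_I\Big[v_I(\dot\delta_I+3\dot\zeta-b)+\alpha\delta_I+\frac{\nu_I^2\delta_I^2+q^2v_I^2}2\Big]. \tag{15}$$

Define $\Pi=-2\delta\theta/(3s)$, $Q=\sum h_Iv_I$ and $Z=\Pi-Q$. Varying $b$ and $\alpha$ gives the constraints

$$b=\tfrac32c_T^2Z,\qquad q^2(2\zeta+c_a\alpha)=3H\Pi+\sum h_I\delta_I . \tag{16}$$

The momenta of $\zeta$ and $\delta_I$ are $3a^3Z$ and $-a^3h_Iv_I$. After solving the constraints, the Hamiltonian is

$$\frac{\mathcal H}{a^3}=\frac34\big(c_T^2Z^2-s\Pi^2\big)-q^2\zeta^2+\frac{\big(2q^2\zeta-3H\Pi-\sum h_I\delta_I\big)^2}{2c_aq^2}+\frac12\sum h_I\big(\nu_I^2\delta_I^2+q^2v_I^2\big).$$

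As $k\to\infty$ with $Z$, $q\zeta$, $\delta_I$ and $qv_I$ fixed, this tends to the usual fluid energy (the last term) plus

$$\tfrac34e_1Z^2+3e_2q^2\zeta^2,\qquad e_1=c_T^2-s,\qquad e_2=\frac{2-c_a}{3c_a}. \tag{17}$$

The scalar aether mode thus has squared speed $c_S^2=e_1e_2$. It has a gradient instability if $e_1e_2<0$, and it is a ghost if both factors are negative.

As a check, use $1/s=1-\frac\beta2(F_K+2KF_{KK})$ to write

$$c_S^2=s\,c_T^2\Big(1-\frac{c_a}2\Big)\,\frac{c_1+c_2+c_3+\frac23\beta KF_{KK}/F_K}{c_{14}} .$$

The last factor is the sound speed of Refs. [12, 13]. For $F=-K$, our three speeds reduce to those of Jacobson and Mattingly [16].

We call a reconstruction *stable* if the kinetic and gradient coefficients in (12), (13) and (17) are strictly positive on $\Delta$. This means

$$\boxed{\;c_\sigma<1,\qquad 0<c_a<2,\qquad c_\omega+c_T^2>1,\qquad c_T^2>s.\;} \tag{18}$$

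For constant couplings these conditions are known [17], and Ref. [10] contains several of them for $F(K)$. The form (18) is useful because $F_{KK}$ has been replaced by $s$, which depends on the history alone.

### C. Evolution of the perturbations

Varying $\zeta$, $\delta_I$ and $v_I$ in (15) gives

$$\frac{d(a^3Z)}{dt}=\tfrac23a^3q^2(\zeta+\alpha),\qquad \frac{d(a^3h_Iv_I)}{dt}=a^3h_I(\alpha+\nu_I^2\delta_I),\qquad \dot\delta_I=\tfrac32s\Pi-3H\alpha-q^2v_I .$$

Together with $\dot H=-sh/2$ and $\dot h_I=-3H(1+\nu_I^2)h_I$, these imply

$$\frac{d}{dt}\Big[a^3\Big(3H\Pi+\sum h_I\delta_I\Big)\Big]=a^3q^2\,[2H(\zeta+\alpha)-Q].$$

Also $2\dot\zeta=2H\alpha+e_1Z-sQ$, by (14) and (16).

Now set $X=ac_a\alpha$, $U=a^2Z$, $r_I=a^3h_I$ and $\pi_I=r_Iv_I$. Let a prime denote $d/d\eta$, where $d\eta=dt/a$. Eliminating $\zeta$ with (16) gives the closed system

$$\begin{aligned}
X'&=-e_1U+\frac{s-1}{a}\sum\pi_I,\\
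U'&=e_2k^2X+\sum\big(\tfrac13r_I\delta_I+H\pi_I\big),\\
\pi_I'&=r_I\big(X/c_a+a\nu_I^2\delta_I\big),\\
\delta_I'&=-\frac{k^2\pi_I}{ar_I}-\frac{3HX}{c_a}+\frac{3s}{2a}\Big(U+\frac1a\sum_L\pi_L\Big).
\end{aligned} \tag{19}$$

Suppose that each fluid is either dust or has $\nu_I^2>0$. Let $\kappa=\max(1,k)$, and put $d_I=\delta_I/\kappa^2$ for dust and $d_I=\delta_I/\kappa$ otherwise. We measure a mode, with real amplitudes, by

$$\mathcal N=X^2+\frac{U^2}{\kappa^2}+\sum(\pi_I^2+d_I^2)+A_i'^2+\kappa^2A_i^2+\chi_{ij}'^2+\kappa^2\chi_{ij}^2 .$$

**Theorem 2.**

*(a) If (18) holds on $[t_0,t_1]$, then $\mathcal N(t)\le C\mathcal N(t_0)$ there, with $C$ independent of $k$.*

*(b) The same bound holds on $[t_0,\infty)$ under the following hypotheses. Matter is dust and radiation, $H\to H_\infty>0$, and the functions $s,c_\sigma,c_\omega,c_a$ have finite total variation and satisfy (18), including in the limit $t\to\infty$.*

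*(c) If $e_1e_2<0$ on a compact interval, then for all large $k$ there are solutions growing there at least as $e^{C'k\eta}$, with $C'>0$ independent of $k$.*

*Proof.* In every case the range of $\eta$ is finite, and the coefficients of (19) are bounded apart from the explicit factors $k^2$. In case (b) this holds because $r_I$ is constant for dust and $ar_I$ is constant for radiation. For $k\le1$, Gronwall's inequality gives the scalar bound directly.

For $k\geq1$, put $u=U/k$ and $x=X+\sum_{\rm dust}r_Id_I/(3e_2)$. Then

$$x'=-ke_1u+\dots,\qquad u'=ke_2x+\dots,$$

and for fluids with pressure

$$\pi_I'=k\,ar_I\nu_I^2d_I+\dots,\qquad d_I'=-k\pi_I/(ar_I)+\dots .$$

The dots are linear in $(x,u,\pi_I,d_I)$, with coefficients bounded by an integrable function of $\eta$ independent of $k$. The dust equations contain only such terms. Define

$$E=e_2x^2+e_1u^2+E_m,\qquad E_m=\sum_{\nu_I^2>0}\Big(\frac{\pi_I^2}{ar_I}+ar_I\nu_I^2d_I^2\Big)+\sum_{\rm dust}(\pi_I^2+d_I^2).$$

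In cases (a) and (b), $E$ is uniformly equivalent to the scalar part of $\mathcal N$. The terms of order $k$ cancel in $E'$. Hence $E'\le\psi(\eta)E$, with $\psi$ integrable and independent of $k$.

By (13) and (12), the same inequality holds for the energies

$$(c_aA_i')^2+(1+c_a^2c_V^2k^2)A_i^2\qquad\text{and}\qquad \chi_{ij}'^2/c_T^2+(1+k^2)\chi_{ij}^2 .$$

Here we use that $a^2h$ is bounded and that Hubble friction decreases the tensor energy. Gronwall's inequality proves (a) and (b).

For (c), let $V=\operatorname{sgn}(e_2)\,xu-E_m$. Then

$$V'\ge k\big(|e_2|x^2+|e_1|u^2\big)-C(x^2+u^2+E_m).$$

While $V>0$, both $V$ and $E_m$ are at most $(x^2+u^2)/2$. So $V'\ge2C'kV$ for large $k$, and any solution starting with $V>0$ grows as claimed. ∎

In case (b), the lapse perturbation $\alpha$ and the aether tilt $A_i/a$ of every mode therefore decay at least as $1/a$.

The same variables give the strength of gravity on small scales in a stable model. For dust put $\tilde\pi_I=\pi_I-r_Iu/(c_ae_2k)$. On compact intervals, up to $O(\sqrt{\mathcal N}/k)$,

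$$\tilde\pi_I'=-\frac{r_I}{2-c_a}\sum_{\rm dust}r_Ld_L,\qquad d_I'=-\frac{\tilde\pi_I}{ar_I}.$$

With $G$ restored, the limit $k\to\infty$ is

$$\ddot\delta_I+2H\dot\delta_I=4\pi G_{\rm eff}\sum_{\rm dust}\rho_L\delta_L,\qquad G_{\rm eff}=\frac{G}{1-c_a/2}>G . \tag{20}$$

This is the time-dependent form of the Newtonian constant of Carroll and Lim [18].

## VI. Existence of Stable Reconstructed Einstein-Aether Gravity Models

We now ask whether the free constants $B$ and $c_i$ can be chosen so that (18) holds on all of $\Delta$.

### A. Luminal gravitational waves

**Theorem 3.** *For a history with $\dot H\ne0$ on any interval, bounded or not, the following are equivalent.*

*(i) There is a stable reconstruction with $c_T\le1$.*

*(ii) There is a stable reconstruction with $c_4=0$ and $c_T=c_V=1$.*

*(iii) $\rho_D+p_D<0$ throughout, and there is a constant $C$ such that for all $t_1<t_2$ in $\Delta$*

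$$\int_{t_1}^{t_2}|\rho_D+p_D|\,dt\le C\,[H(t_1)+H(t_2)]. \tag{21}$$

Condition (21) is automatic if $\Delta$ is compact or if $(\rho_D+p_D)/\dot H$ is bounded.

*Proof.* Clearly (ii) implies (i).

Assume (i). Then $s<c_T^2\le1$, so $\rho_D+p_D<0$. The condition $0<c_a<2$ makes $F_K$ bounded. By (6), $|B+Y|\le CH$, and subtracting the values of $B+Y$ at $t_2$ and $t_1$ gives (21).

Assume (iii), so that $Y$ is strictly increasing. If $\dot H<0$, then (21) shows that $Y$ has a finite limit $Y_+$ at the future end of $\Delta$, with $0\le Y_+-Y\le2CH$. Choose $B=-Y_+-\inf H$. Then

$$-(2C+1)H\le B+Y<0 .$$

The last inequality is strict because either $Y<Y_+$ throughout, or the endpoint belongs to $\Delta$ and $\inf H>0$. If $\dot H>0$, use the limit $Y_-$ at the past end and take $B=-Y_-+\inf H$.

In both cases $F_K$ is bounded and never zero. Take $c_3=-c_1$, $c_2=1/3$ and $c_4=0$, with $c_1$ small and opposite in sign to $F_K$. Then $c_\sigma=0$, $0<c_a<2$ and $c_\omega=2c_a$. So $c_T=c_V=1$, and (18) holds. ∎

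In particular, **a stable model with $c_T\le1$ cannot cross the phantom divide.**

For a solution of a parent theory with $\dot H<0$ on a compact interval, Eqs. (7)–(9) give the following exact criteria. They hold for arbitrary $f$.

| Parent theory | A stable luminal $F(K)$ exists if and only if, throughout, |
|---|---|
| $f(T)$ | $f_T+2Tf_{TT}>1$ |
| $f(R)$, $f(G)$, $f(R,G)$ | $2\dot H(f_R-1)+\dot D-HD<0$ |
| $f(R,T)$ | $\dot\rho_{RT}>0$ |

### B. Arbitrary gravitational wave speed

Let $\Delta$ be compact. Histories with $\dot H>0$ have $s<0$ and are covered by Theorem 3. The remaining case is $\dot H<0$ with $\max s\ge1$.

Put $y=\max(0,1-1/s)$ and define two functions on the interval $Y(\Delta)$:

- $\Phi_+$ is the upper boundary of the convex hull of the plane curve $t\mapsto(Y,Hy)$.
- $\Phi_-$ is the lower boundary of the convex hull of the plane curve $t\mapsto(Y,H)$.

Both are continuous, and $\Phi_->0$. The number

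$$\varepsilon=\max_{Y(\Delta)}\frac{\Phi_+}{\Phi_-} \tag{22}$$

depends on the history alone.

**Theorem 4.** *Such a history has a stable reconstruction if and only if $\varepsilon<1$. In that case the infimum of $\max_\Delta c_T^2$ over all stable reconstructions equals $1/(1-\varepsilon)$, and it is not attained.*

*Proof.* Fix $0<z\le1$. Since $c_T^2=1/(1-c_\sigma)$, it suffices to show that a stable reconstruction with $c_\sigma<z$ on $\Delta$ exists if and only if $\varepsilon<z$.

Suppose one exists. At a time when $s\ge1$, (18) gives $c_\sigma>0$. Since $c_a>0$, the function $F_K$ has no zero, so $c_\sigma>0$ at all times. The condition $c_T^2>s$ is equivalent to $c_\sigma>1-1/s$. By (6) and (11), $Hc_\sigma$ is an affine function $b_0+b_1Y$. Therefore

$$Hy<b_0+b_1Y<zH\qquad\text{on }\Delta. \tag{23}$$

These strict inequalities pass to the convex hulls. Hence $\Phi_+<z\Phi_-$, and $\varepsilon<z$.

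Conversely, let $\varepsilon<z$. The convex hulls of the curves $(Y,Hy)$ and $(Y,zH)$ are then disjoint and compact, so a line separates them strictly. The line is not vertical, because both sets project onto $Y(\Delta)$. This gives (23), and by compactness we can perturb the line so that $b_1\ne0$.

Take $c_1=-b_1$, $c_3=c_4=0$, $c_2=(1-c_1)/3$ and $B=b_0/b_1$. Then $\beta=1$, and

$$c_\sigma=c_\omega=c_a=\frac{b_0+b_1Y}{H}\in(y,z).$$

All four conditions (18) follow. ∎

The obstruction $\varepsilon\ge1$ does occur. Take dust with $\rho=6H^2-H^3$ for $1\le H\le3$, in suitable units. Then $1/s=2-H/2$ and $dY/dH=2(1-1/s)=H-2$. So $Y$ has the same value at both ends, while $Hy=3/2$ at one end and $H=1$ at the other. Hence $\varepsilon\ge3/2$. This history can be reconstructed, but no choice of constants makes it stable.

For $\Lambda$CDM, $s\equiv1$ and $\varepsilon=0$. Its stable reconstructions have $c_T>1$, with $c_T$ as close to 1 as desired.

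### C. Free bare gravitational constant

So far the dark energy was defined using the constant $G$ of the action. An observer may use another value $G_0$, such as the one that fits the expansion in the matter era. Let $s_0=-\dot H/(4\pi G_0h)$ be the resulting value of $s$. An apparent phantom crossing is then possible, at a cost that can be found exactly.

**Theorem 5.** *Let $\dot H<0$ on a compact interval. A stable reconstruction with $c_T=1$ exists if and only if $G>G_0\max s_0$. Every such reconstruction satisfies*

$$\min_\Delta G_{\rm eff}>G_0\max_\Delta s_0=\max_\Delta\frac{-\dot H}{4\pi h}. \tag{24}$$

*The bound is optimal: $G_{\rm eff}$ can be brought uniformly as close to the right-hand side as desired.*

*Proof.* We have $s=s_0G_0/G$, so the first statement is Theorem 3. Equation (20) gives $G_{\rm eff}>G$ at every time, which proves (24). For optimality, take $G$ just above $G_0\max s_0$ and let $c_1\to0$ in the construction of Theorem 3. ∎

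For illustration, take the present values $w=-0.75$ and $\Omega_m=0.32$, close to the central DESI DR2+CMB+DESY5 fit [2]. Today $s_0=1+(1+w)(1-\Omega_m)/\Omega_m\simeq1.53$. If $G=G_0$, stability requires $c_T>1.23$, which is excluded [5]. If $c_T=1$, small-scale gravity must exceed $G_0$ by more than 50% at every epoch, including the matter era.

## VII. Stability of the Power-Law Models

### A. The earlier reconstructions

For $f(T)$, $f(R)$ and $f(G)$, Ref. [7] obtained functions of the form

$$F=F_0K^m+B_0\sqrt K \tag{25}$$

and found them stable by the $v_s^2$ test. All the functions plotted there for these three theories have $m\ge2$ and $B_0\neq0$.

Along $a\propto t^n$ we have $K\to0$, so $|F_K|\to\infty$. For every $c_{14}\ne0$, $c_a$ eventually leaves $[0,2]$, and then $e_2<0$. The energy (17) is unbounded below from that time on. If $c_{14}=0$, the aether has no kinetic term in (13). **These models therefore violate (18) for every choice of the $c_i$.**

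Setting $B_0=0$ does not give luminal dark energy either. For $m\ne1/2$, Eq. (25) gives $\rho_{EA}\propto H^{2m}$ for any $B_0$. With $\Omega=\rho_{EA}/3H^2$, we have

$$1/s=1-m\Omega .$$

If $m>0$, $\rho_{EA}>0$ and $\dot H<0$, then $s>1$, and stability requires $c_T>1$.

### B. Failure of the $v_s^2$ test

Take (25) with dust, $\rho_{EA}>0$ and $\dot H<0$. Equation (3) gives $p_{EA}=(m-1)\rho_{EA}/(1-m\Omega)$. Since $\Omega\propto\rho_{EA}^{(m-1)/m}$,

$$v_s^2=\frac{(m-1)(1-\Omega)}{(1-m\Omega)^2}. \tag{26}$$

For $m>1$ this is positive, yet no model with $c_T\le1$ is stable.

For $m<0$ it is negative at all times. In this case $H$ decreases to a positive constant and $\Omega$ increases to 1. Take $B_0=0$, so that $\beta F_K=2m\Omega/(2m-1)$. Take also $c_{13}=c_4=0$, and choose $c_1$ so that $c_a=c_*\Omega$ with $0<c_*<2$. Then (18) holds, with $c_T=c_V=1$ and

$$c_S^2=\frac{|m|\,(2-c_*\Omega)}{3c_*(1+|m|\Omega)}>0 .$$

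Theorem 2(b) applies, so the perturbations stay bounded for all future time. Thus $v_s^2>0$ is neither necessary nor sufficient for stability.

### C. The stable reconstruction of a power-law scale factor

Let $a\propto t^n$ on $[t_0,\infty)$, with one fluid $p=w_m\rho$. Assume that $\xi=\frac32n(1+w_m)>1$ and that $\Omega_m=\rho/3H^2\le1$ at $t_0$. This covers accelerated power-law expansion with dust.

Then $\Omega_m\propto H^{2\xi-2}\to0$ and $1/s=\xi\Omega_m$. Integrating $dY/dH=2(1-1/s)$ gives

$$c_\sigma=-\frac{2c_{13}}\beta\left[1-\frac{\xi\Omega_m}{2\xi-1}+\frac{\tilde B}{H}\right],$$

where $\tilde B$ is a constant. Stability requires $0<1-c_\sigma<\xi\Omega_m$, so $c_\sigma\to1$ as $H\to0$. This forces $\tilde B=0$ and $\beta=-2c_{13}$, that is,

$$c_1+c_2+c_3=0,\qquad M^2F=6H^2-\frac{2\rho}{2\xi-1},\qquad c_T^2=\frac{2\xi-1}{\xi\,\Omega_m}. \tag{27}$$

Conversely, (27) with $c_3=c_4=0$ has $c_a=c_\omega=c_\sigma\in(0,1)$ and $c_T^2=(2\xi-1)s>s$. So exactly one member of the family (6) can satisfy (18), and its gravitational wave speed grows without bound.

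## VIII. Discussions and Concluding Remarks

Every flat history with $\dot H\ne0$ has an Einstein-Aether counterpart, but the counterpart can be stable only if

$$-\dot H<4\pi G\,c_T^2\,(\rho+p).$$

Theorem 3 settles the existence question for $c_T\le1$ on arbitrary intervals. Together with Theorem 4, it settles it for any $c_T$ on compact intervals. Theorem 5 restates the restriction as an optimal inequality between the expansion rate and the growth of structure. An obstruction to phantom crossing is also known for shift-symmetric Horndeski and generalized Proca theories [19].

The derivation of (18) used only the expansion (10). By isotropy, every smooth parity-even aether Lagrangian built from $A^a$ and $\nabla_aA_b$ has such an expansion. Conditions (18), the phantom requirement for $c_T\le1$ and the bound (24) therefore hold in this larger class too.

Our results concern linear perturbations of flat FRW with barotropic fluids. They do not address nonlinear stability, strong coupling or solar-system tests. Degenerate theories with $c_{14}=0$ or $c_S=0$ fall outside our definition of stability and need a separate analysis.
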